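# A short proof of sign-balance for random waves, with the sharp scale at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muirhead and Wigman proved that band-limited random waves are volume-balanced above a logarithmic scale. They showed that this scale is optimal at non-zero levels, and that at level zero balance fails at a smaller scale. We give a short proof of their theorem. One argument gives the lower bound at all levels, and it shows that their upper scale is also optimal at level zero.

## 1. The result

Let $M$ be a closed connected smooth Riemannian manifold of dimension $d\ge2$. Let $(\varphi_j)$ be a real orthonormal basis of $L^2(M)$ with $\Delta\varphi_j+\lambda_j^2\varphi_j=0$. Given $\eta=\eta(T)\in(0,T]$, let $N$ be the number of $\lambda_j$ in $[T-\eta,T]$. We let $T\to\infty$ along any set of values for which $N\geq 1$. For $a\in\mathbb R^N$ put
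$$
f_a(x)=\sqrt{\frac{|M|}{N}}\sum_{\lambda_j\in[T-\eta,T]}a_j\varphi_j(x)=:a\cdot e(x).
$$
The *random wave* is $f=f_a$ with $a$ a standard Gaussian vector.

Let $H=\mathbf 1_{[0,\infty)}-\mathbf 1_{(-\infty,0)}$, let $\Phi$ be the standard normal distribution function, and put $\tau(u)=1-2\Phi(u)$. The *imbalance* of $f$ at level $u$ and radius $r$ is
$$
\mathcal B_u(f;r)=\sup_{x\in M}\Big|\operatorname{avg}_{B_r(x)}H(f-u)-\tau(u)\Big|.
$$
Here $\operatorname{avg}$ is the volume average, and $r$ is below the injectivity radius. Define
$$
\beta=\eta/T,\qquad \Lambda(R)=\max\{R^{d-1},\beta R^d\},\qquad
\bar r_T=\frac1T\min\Big\{(\log T)^{\frac1{d-1}},\Big(\frac{\log T}{\beta}\Big)^{\frac1d}\Big\}.
$$
Thus $\Lambda(T\bar r_T)=\log T$, and $(\log T)^{1/d}\le T\bar r_T\le\log T$ for large $T$.

**Theorem.**

**(i)** *Suppose that $\eta\to\infty$ or that $M$ is the round sphere $S^d$. For every $\varepsilon>0$ there is $\mu=\mu(M,\varepsilon)$ such that, for every $u\in\mathbb R$,*
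$$
\mathbb P\Big(\sup_{r\ge\mu\bar r_T}\mathcal B_u(f;r)>\varepsilon\Big)\to0 .
$$

**(ii)** *Suppose that $\eta/\log T\to\infty$ or that $M=S^d$. For every $u\in\mathbb R$ and every $\mu>0$ there is $\varepsilon>0$ such that*
$$
\mathbb P\big(\mathcal B_u(f;r_T)>\varepsilon\big)\to1
\qquad\text{whenever } r_T\le\mu\bar r_T\text{ and }Tr_T\to\infty .
$$

In particular, under the hypothesis of (ii) and for $Tr_T\to\infty$, the imbalance $\mathcal B_u(f;r_T)$ tends to zero in probability if and only if $r_T/\bar r_T\to\infty$.

### Previous work

The best previous result, and to our knowledge the only previous proof, is due to Muirhead and Wigman [MW, Theorem 1.5]. They proved (i). Assuming $\eta>T^{\delta_0}$ for some $\delta_0>0$, or $M=S^d$, they also proved the conclusion of (ii) for small $\mu$ in two cases:

- $u\ne0$ and $r_T=\mu\bar r_T$;
- $u=0$ and $r_T=\mu\underline r_T$, where $\underline r_T=(T\bar r_T)^{1/2}/T$.

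Both cases are contained in (ii). Their result for random spherical harmonics [MW, Theorem 1.3] is the case $M=S^d$, $\eta=1$, $u=0$.

**The quantifiers in (i).** In [MW], part (i) is printed with a single $\mu=\mu(M)$ for all $\varepsilon$. Their proof (§6.1) requires $c\mu^{d-1}>d$, where $c=c(M,\varepsilon)$ comes from their Theorem 1.6. So it establishes (i) as stated here. The dependence on $\varepsilon$ cannot be removed: (ii) with $r_T=\mu\bar r_T$ shows that the version with a single $\mu$ is false at every level.

### What is new

The main simplification is in the lower bound. We add a small copy of three plane waves to $f$ at a random place. A Taylor expansion shows that this unbalances a ball, and a second moment shows that it hardly changes the law of $f$. This replaces the following parts of [MW]:

- the two separate barrier constructions (§5);
- the second variation of the area of nodal domains (Appendix B);
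- the Bessel and Jacobi asymptotics and the decay of correlations (§3);
- the sprinkled decoupling inequality and its iteration (§6.2).

The result is also stronger. Part (ii) allows every $\mu$ and narrower windows, and it reaches $\bar r_T$ at $u=0$. This determines the scale of sign-balance, a question left open in [MW, §2.2(a)].

For (i) we keep the plan of [MW], which is concentration followed by a union bound. A Lipschitz approximation of $H$ replaces their isoperimetric argument.

The use of three waves at $120^\circ$ comes from [KWY, §5] and [MW], and the idea of adding a barrier function from [NS]. The second moment of a mixture likelihood ratio is a standard tool in hypothesis testing [IS, ABDL].

## 2. Standard tools and the covariance

The constants $c,C$ depend only on $M$, and $T$ is large. We may assume $\eta\ge1$. Indeed, distinct frequencies of $S^d$ are more than $1$ apart, so replacing $\eta<1$ by $1$ changes neither $f$ nor $\bar r_T$.

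We use the following standard facts.

**(W) Local Weyl law** ([Hö]; in this form, [HT, Theorem 2.1]). Uniformly for $\lambda\ge0$ and for $x,x'$ at sufficiently small distance $\theta$,
$$
\sum_{\lambda_j\le\lambda}\varphi_j(x)\varphi_j(x')=(2\pi)^{-d}\int_{|\xi|\le\lambda}e^{i\theta\xi_1}\,d\xi+O\big((1+\lambda)^{d-1}\big).
$$

**(L) Local mass bound** ([So, §4], [HT, Lemma 4.2]). For $r\ge1/T$ and $a\in\mathbb R^N$,
$$
\int_{B_r(x)}f_a^2\le C\min\{1,r\eta\}\int_Mf_a^2 .
$$
This bound is quoted in [MW]. For completeness, the appendix proves it by integration by parts.

**(G) Gaussian concentration** [BLM, Theorem 5.6]. If $Y$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\mathbb P(Y-\mathbb EY>s)\le e^{-s^2/(2L^2)}$ for $s>0$.

**(S) Addition formula and Laplace's integral** [Mü]. The unit-variance random harmonic of degree $\ell$ on $S^d$ has covariance
$$
\int_{S^{d-1}}(\cos\theta+i\zeta_1\sin\theta)^\ell\,d\sigma(\zeta)
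$$
at distance $\theta$, where $\sigma$ is the uniform probability measure.

Let $K(x,x')=e(x)\cdot e(x')$ be the covariance of $f$. Let $\nu$ be the uniform probability measure on the shell $\{1-\beta\le|\xi|\le1\}\subset\mathbb R^d$, and put
$$k(y)=\int e^{iy\cdot\xi}\,d\nu(\xi).$$
The function $k$ is real, radial and $1$-Lipschitz.

A *frame* $\omega$ is a point $x\in M$ together with an orthonormal basis $E_1,\dots,E_d$ of $T_xM$. It defines the chart $p_\omega(y)=\exp_x\big(T^{-1}\sum_i y_iE_i\big)$. Put $\delta=T^{-1/4}$ if $M=S^d$, and $\delta=1/\eta$ otherwise.

**Lemma 1.** *If $\eta\to\infty$ or $M=S^d$, then $N\ge c\eta T^{d-1}$ and, uniformly in $\omega$,*
$$
K(p_\omega(y),p_\omega(z))=k(y-z)+O(\delta)\qquad\text{for }|y|,|z|\le T^{1/4}.
$$

*Proof.* Let $\theta\le2T^{-3/4}$ be the distance between the two points. In normal coordinates, the metric at distance $s$ from the origin is Euclidean up to $O(s^2)$. Hence $T\theta=|y-z|+O(T^{-5/4})$, and it suffices to compare $K$ with $k_\theta:=k(T\theta,0,\dots,0)$.

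Suppose that $\eta\to\infty$. Applying (W) at both ends of the window gives
$$
\frac N{|M|}K=V\big(k_\theta+O(1/\eta)\big),\qquad
V=(2\pi)^{-d}\,\big|\{T-\eta\le|\xi|\le T\}\big|\asymp\eta T^{d-1}.
$$
Integrating over the diagonal gives $N/|M|=V(1+O(1/\eta))$, and both claims follow. This argument also covers $S^d$ when $\eta\ge\sqrt T$.

Now let $M=S^d$ and $\eta<\sqrt T$. The window contains at least $c\eta$ degrees $\ell=T+O(\sqrt T)$, each of multiplicity $\asymp T^{d-1}$. This gives the bound on $N$. The numbers $\cos\theta+i\zeta_1\sin\theta$ and $e^{i\theta\zeta_1}$ lie in the closed unit disc and differ by $O(\theta^2)$, so their $\ell$-th powers differ by $O(T\theta^2)$. Since $K$ is a convex combination of the integrals in (S),
$$
K=\int e^{iT\theta\zeta_1}d\sigma(\zeta)+O(T\theta^2+\sqrt T\,\theta).
$$
The same formula holds for $k_\theta$, because $\beta<T^{-1/2}$. The errors are $O(T^{-1/4})$. ∎

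## 3. Concentration and the proof of (i)

**Lemma 2.** *Suppose that $\eta\to\infty$ or $M=S^d$, and fix $\varepsilon>0$. For all large $T$, all balls $B$ of radius $r\ge1/T$, all $u\in\mathbb R$ and all deterministic continuous $h:M\to\mathbb R$,*
$$
\mathbb P\Big(\big|\operatorname{avg}_BH(f+h-u)-\operatorname{avg}_B\tau(u-h)\big|>\varepsilon\Big)\le2e^{-c\varepsilon^4\Lambda(rT)} .
$$

*Proof.* Choose $(8/\varepsilon)$-Lipschitz functions $H_-\le H\le H_+$ with values in $[-1,1]$, each equal to $H$ outside an interval of length $\varepsilon/4$. Put $Y_\pm(a)=\operatorname{avg}_BH_\pm(f_a+h-u)$, so that
$$Y_-\le\operatorname{avg}_BH(f+h-u)\le Y_+.$$
By Lemma 1, $K(x,x)\to1$ uniformly. So the law of $f(x)$ tends to the standard normal law in total variation, uniformly in $x$. The normal density is less than $1/2$, and hence
$$
\big|\mathbb EY_\pm-\operatorname{avg}_B\tau(u-h)\big|\le\varepsilon/4+o(1)\le\varepsilon/2 .
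$$
By (L) and the lower bound on $N$, every $a\in\mathbb R^N$ satisfies
$$
\operatorname{avg}_Bf_a^2\le\frac{C\min\{1,r\eta\}}{r^d\,\eta T^{d-1}}\,|a|^2=\frac{C|a|^2}{\Lambda(rT)} .
$$
By Cauchy–Schwarz, $Y_\pm$ are therefore Lipschitz with constant $C\varepsilon^{-1}\Lambda(rT)^{-1/2}$. Apply (G) to $Y_+$ and to $-Y_-$ with $s=\varepsilon/2$. ∎

**Proof of (i).** Let $\mu\ge2$, and fix a $1/T$-net of $M$ with $O(T^d)$ points. Consider the balls $B'$ centred on the net whose radius $r'$ is a multiple of $1/T$ and is at least $\mu\bar r_T/2$. There are $O(T^{d+1})$ of them, and each has $\Lambda(r'T)\ge(\mu/2)\log T$. By Lemma 2 with $h=0$, they all satisfy
$$
|\operatorname{avg}_{B'}H(f-u)-\tau(u)|\le\varepsilon/2
$$
outside an event of probability at most $CT^{d+1-c\varepsilon^4\mu}$. This tends to zero if $\mu=\mu(M,\varepsilon)$ is large.

Any ball $B=B_r(x)$ with $r\ge\mu\bar r_T$ satisfies $B_{r-3/T}(x)\subset B'\subset B$ for one of these $B'$. In polar coordinates we see that $|B\setminus B'|/|B|\le C/(rT)=o(1)$. So the averages of $H(f-u)$ over $B$ and $B'$ differ by $o(1)$, uniformly in $B$. ∎

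## 4. Three plane waves

The next lemma is purely Euclidean. Its constants depend only on $d$, and in particular not on $\beta\in(0,1]$. Write $D=\{y\in\mathbb R^d:|y|<R\}$.

**Lemma 3.** *There is $A\ge1$ such that for all large $R$ there is a smooth real function $g$, supported in $\{|z|\le AR\}$, with the following properties. We have $\|g\|_1\le C\Lambda(R)$, and $w=k*g$ satisfies*
$$
\|w\|_\infty\le3,\qquad \operatorname{avg}_Dw=O(1/R),\qquad \operatorname{avg}_Dw^2\ge1,\qquad \operatorname{avg}_Dw^3\ge1 .
$$

*Proof.* Take unit vectors with $v_1+v_2+v_3=0$, and put $w_0(y)=\sum_{j=1}^3\cos(v_j\cdot y)$. The divergence theorem gives
$$
|\operatorname{avg}_De^{iy\cdot\xi}|\le\min\{1,\,d/(R|\xi|)\}.\tag{1}
$$
Among the six vectors $\pm v_j$, exactly $6$ ordered pairs and $12$ ordered triples sum to zero. Expanding the cosines, we get, as $R\to\infty$,
$$
\operatorname{avg}_Dw_0^2\to\tfrac64=\tfrac32,\qquad\operatorname{avg}_Dw_0^3\to\tfrac{12}8=\tfrac32.\tag{2}
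$$

We take $g$ to be a cut-off multiple of $w_0$. Fix a smooth radial probability density $\psi$, supported in the unit ball, with $\hat\psi(\xi)=\int\psi(z)e^{-iz\cdot\xi}dz\ge0$. The self-convolution of a radial bump will do. With $L=AR$, set
$$
m=\int\hat\psi(L(\xi-v_j))\,d\nu(\xi),\qquad g(z)=\frac{\psi(z/L)\,w_0(z)}{mL^d}.
$$
By rotation invariance, $m$ does not depend on $j$. Then $\|g\|_1\le3/m$ and
$$
w(y)=\operatorname{Re}\sum_{j=1}^3\int e^{iy\cdot\xi}\,d\nu_j(\xi),\qquad d\nu_j=m^{-1}\hat\psi(L(\xi-v_j))\,d\nu .
$$
Each $\nu_j$ is a probability measure, so $|w|\le3$.

We next check that $\nu_j$ is concentrated near $v_j$. The shell has volume $\asymp\beta$, and for $s\le1$ it meets the ball $B_s(v_j)$ in volume $\asymp s^{d-1}\min\{s,\beta\}$. Hence
$$\nu(B_s(v_j))\asymp1/\Lambda(1/s)\qquad(s\le1),$$
and the upper bound holds trivially for $s>1$. Since $\hat\psi\ge\cos1$ on the unit ball, we get $m\ge c/\Lambda(L)$. Since $\hat\psi$ decays rapidly and $\Lambda(2^{-n}L)\ge2^{-nd}\Lambda(L)$, we also get
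$$
\int L|\xi-v_j|\,d\nu_j\le\frac Cm\sum_{n\ge0}2^{-n(d+1)}\,\nu\big(B_{2^n/L}(v_j)\big)\le\frac C{m\Lambda(L)}\le C.\tag{3}
$$
These constants do not depend on $A$.

By (3), $|w-w_0|\le CR/L=C/A$ on $D$. Fix $A$ so that this is at most $1/100$. Then (2) gives the bounds on the second and third moments, and $\|g\|_1\le CA^d\Lambda(R)$. Finally, the right side of (1) is at most $2d/R+2|\xi-v_j|$. Integrating this against $\nu_j$ and using (3) gives $\operatorname{avg}_Dw=O(1/R)$. ∎

## 5. Proof of (ii)

We may assume $\mu\ge1$. Put $r=r_T$ and $R=Tr$, so that $R\to\infty$ and $R\le\mu\log T$. Take $g$ and $w$ from Lemma 3. Then
$$\|g\|_1\le C\mu^d\log T,$$
and the hypothesis of (ii) gives $\delta\|g\|_1\to0$. All estimates below are uniform in the frame $\omega$.

**Step 1: place the waves on $M$.** Define $b_\omega=\int g(z)\,e(p_\omega(z))\,dz\in\mathbb R^N$. For every $b\in\mathbb R^N$,
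$$
b\cdot b_\omega=\int g(z)\,f_b(p_\omega(z))\,dz.\tag{4}
$$
By Lemma 1, for $|y|\le AR$,
$$
f_{b_\omega}(p_\omega(y))=\int K(p_\omega(y),p_\omega(z))\,g(z)\,dz=w(y)+o(1).\tag{5}
$$
Taking $b=b_\omega$ in (4) now gives $|b_\omega|^2\le4\|g\|_1\le C\mu^d\log T$.

**Step 2: adding them unbalances a ball.** Write $m_n=\operatorname{avg}_Dw^n$. Since $|w|\le 3$, Taylor's formula gives
$$
\operatorname{avg}_D\tau(u-tw)-\tau(u)=2\Phi'(u)\Big(m_1t+\frac u2\,m_2t^2+\frac{u^2-1}6\,m_3t^3\Big)+O(t^4).
$$
Here $m_1\to0$ and $m_2,m_3\in[1,27]$. For small fixed $t$ and large $T$, the quadratic term dominates if $u\ne0$, and the cubic term dominates if $u=0$. We can therefore fix $t>0$, and then $\varepsilon>0$, depending only on $M,u,\mu$, so that for all large $T$
$$
\big|\operatorname{avg}_D\tau(u-tw)-\tau(u)\big|\ge3\varepsilon
\qquad\text{and}\qquad t^2|b_\omega|^2\le\tfrac14\log T.\tag{6}
$$

Let $B=p_\omega(D)$, a geodesic ball of radius $r$. The volume element in normal coordinates is $1+o(1)$ on $B$, and $\tau$ is bounded and Lipschitz. So (5) gives
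$$
\operatorname{avg}_B\tau(u-tf_{b_\omega})=\operatorname{avg}_D\tau(u-tw)+o(1).
$$
Let $U=\{a\in\mathbb R^N:\mathcal B_u(f_a;r)>\varepsilon\}$. This set does not depend on $\omega$. Apply Lemma 2 with $h=tf_{b_\omega}$. Since $\Lambda(R)\to\infty$, the first inequality in (6) yields
$$
\inf_\omega\ \mathbb P(a+tb_\omega\in U)\to1.\tag{7}
$$

**Step 3: adding them at a random place is undetectable.** Choose $\omega$ at random, independently of $a$, by taking a uniform point of $M$ and a uniform orthonormal basis there. The law of $a+tb_\omega$ has density
$$
W(a)=\mathbb E_\omega\exp\big(t\,a\cdot b_\omega-\tfrac12t^2|b_\omega|^2\big)
$$
with respect to the law of $a$. By (7), $\mathbb E[W\mathbf 1_U]\to1$.

Let $\omega'$ be an independent copy of $\omega$. Gaussian integration, the inequality $e^s\le1+|s|e^{|s|}$, and (6) give
$$
\mathbb EW^2=\mathbb E_{\omega,\omega'}\exp(t^2\,b_\omega\cdot b_{\omega'})\le1+t^2\,T^{1/4}\,\mathbb E_{\omega,\omega'}|b_\omega\cdot b_{\omega'}| .
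$$
For fixed $z$, the point $p_\omega(z)$ is uniform on $M$, because the geodesic flow preserves Liouville measure. So (4) and the orthonormality of the $\varphi_j$ give, for every $b\in\mathbb R^N$,
$$
\mathbb E_\omega|b\cdot b_\omega|\le\|g\|_1\big(\operatorname{avg}_Mf_b^2\big)^{1/2}=\|g\|_1\,|b|\,N^{-1/2}.
$$
Take $b=b_{\omega'}$ and recall that $N\ge cT$. We obtain
$$\mathbb EW^2\le1+O_{\mu,t}\big(T^{-1/4}(\log T)^{3/2}\big)=1+o(1).$$
Finally, by Cauchy–Schwarz,
$$
\mathbb P\big(\mathcal B_u(f;r)>\varepsilon\big)=\mathbb P(a\in U)\ge\frac{(\mathbb E[W\mathbf 1_U])^2}{\mathbb EW^2}\longrightarrow1 .\qquad∎
$$

## Appendix: an elementary proof of (L)

We use a Morawetz multiplier, in the manner of [PV]. Let $\phi=f_a$ be normalised by $\|\phi\|_2=1$, and put $F=(\Delta+T^2)\phi$. Then $\|F\|_2\le2\eta T$ and $\|\nabla\phi\|_2\le T$. For a constant $C_0\ge1$ chosen below, let
$$
S=\sup_{r\ge C_0/T}\ \frac1r\int_{B_r(x)}\phi^2<\infty,
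$$
where metric balls of all radii are allowed. It suffices to show that $S\le C\eta$. The radii in $[1/T,C_0/T]$ then follow by enlarging the ball.

Let $q$ be a smooth function that equals $\operatorname{dist}(x,\cdot)^2$ near $x$ and is comparable to it everywhere, with bounds uniform in $x$. For $C_0/T\le r\le1$, put $\rho=(r^2+q)^{1/2}$ and $Q=r^2/\rho^3$. Direct differentiation gives
$$
|\nabla^j\rho|\le C\rho^{1-j}\quad(1\le j\le4),\qquad|\Delta Q|\le C\rho^{-3},
$$
and, as quadratic forms,
$$
\operatorname{Hess}\rho=\rho^{-1}\big(\tfrac12\operatorname{Hess}q-d\rho\otimes d\rho\big)\ge Q-C .
$$
Near $x$, the last inequality follows from $\frac12\operatorname{Hess}q\ge1-Cq$ and $|d\rho|^2=q/\rho^2$. Away from $x$, all its terms are bounded.

Multiply $F$ by $2\nabla\rho\cdot\nabla\phi+(\Delta\rho-Q)\phi$ and integrate by parts over $M$. This gives
$$
\begin{aligned}
T^2\int Q\phi^2={}&-\int F\big(2\nabla\rho\cdot\nabla\phi+(\Delta\rho-Q)\phi\big)\\
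&+\int\big(Q|\nabla\phi|^2-2\operatorname{Hess}\rho(\nabla\phi,\nabla\phi)\big)
+\frac12\int\phi^2\,\Delta(\Delta\rho-Q).
\end{aligned}
$$
The first term on the right is at most $C\eta T^2$, since $1/\rho\le T$. The second is at most $CT^2$. The third is at most
$$
C\int\rho^{-3}\phi^2\le C\sum_{n\ge0}(2^nr)^{-3}\int_{B_{2^nr}(x)}\phi^2\le\frac{CS}{r^2}.
$$
As $Q\ge c/r$ on $B_r(x)$, we conclude that
$$\frac1r\int_{B_r(x)}\phi^2\le C\eta+\frac{CS}{C_0^2},$$
with $C$ independent of $C_0$. For $r>1$ this inequality is trivial. Take the supremum over $r$ and choose $C_0^2\ge2C$ to get $S\le2C\eta$. ∎
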